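\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rdet}{\operatorname{rdet}_\infty}
\newcommand{\rdetu}{\overline{\operatorname{rdet}}_\infty}
\newcommand{\rdetl}{\underline{\operatorname{rdet}}_\infty}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\RRR}{\mathbb R}
\newcommand{\PPP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{The sharp gap for recurrence determinism of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrence determinism in the infinite horizon is the proportion of $\eps$-recurrences of a trajectory that persist forever. For zero entropy interval maps, \v Spitalsk\'y showed that it separates three types of $\omega$-limit sets, and that its limes inferior as $\eps\to0$ is at most $4/5$ unless the $\omega$-limit set is finite.

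We remove the entropy assumption and find the optimal constant. Take any continuous interval map and any point. If the $\omega$-limit set is finite, determinism equals one for small $\eps$. If it is an adding machine, determinism is positive and its limes inferior is at most $8/15$. In all other cases determinism vanishes for small $\eps$. The possible values of the limes inferior form exactly the set $[0,8/15]\cup\{1\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Recurrence quantification analysis \cite{ZW} attaches numerical characteristics to the recurrence plot \cite{EKR} of a trajectory. One of them, determinism, describes how long two states that have come close to each other stay close. We deal with its infinite-horizon version $\rdet(x,\eps)$. Among the pairs of $\eps$-close states of the trajectory of $x$, this is the asymptotic proportion of those that remain $\eps$-close forever. The lower and upper limits of the proportion are denoted by $\rdetl$ and $\rdetu$; see Section~\ref{SS:definitions}.

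\v Spitalsk\'y \cite[Theorem~1]{Sp} characterized several classes of continuous maps of $I=[0,1]$ by this quantity. A map is strongly non-chaotic (all its $\omega$-limit sets are finite) exactly when determinism is one at every point for small $\eps$. It is Li-Yorke non-chaotic exactly when determinism is always positive, and a Li-Yorke chaotic map has a Cantor set of points with zero determinism. Behind this is a classification of individual trajectories of \emph{zero entropy} maps \cite[Theorem~2]{Sp}. In it, an infinite $\omega$-limit set forces $\liminf_{\eps\to0}\rdetu(x,\eps)\le 4/5$ \cite[Section~4.5]{Sp}. Earlier, Majerov\'a \cite{Maj} had studied a one-parameter family of maps of Delahaye's type, in which this limes inferior takes every value in $(1/3,8/15]$. Finite horizons were later treated by Mihokov\'a \cite{Mih}.

These works leave open the optimal constant, and also the behavior of individual trajectories of positive entropy maps. We settle both questions. For the map as a whole the result is as follows.

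\begin{theorem}\label{T:main}
Let $f:I\to I$ be continuous. Then
\begin{enumerate}
\item $f$ is strongly non-chaotic if and only if
\[
 \liminf_{\eps\to0}\rdetu(x,\eps)>\frac{8}{15}\qquad\text{for every }x\in I,
\]
and $8/15$ cannot be replaced by a smaller number;
\item in every scrambled set of $f$, all points $x$ with at most one exception satisfy $\rdet(x,\eps)=0$ for every sufficiently small $\eps>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:main} comes from the following classification of trajectories, which has no assumption on entropy. Adding machines are infinite by convention; see Section~\ref{SS:adding}.

\begin{theorem}\label{T:omega}
Let $f:I\to I$ be continuous and $x\in I$. Then
\begin{enumerate}
\item $\omega_f(x)$ is finite if and only if $\rdet(x,\eps)=1$ for every sufficiently small $\eps>0$;
\item $\omega_f(x)$ is an adding machine if and only if $\rdetl(x,\eps)>0$ for every $\eps>0$ and
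\[
 \liminf_{\eps\to0}\rdetu(x,\eps)\le\frac{8}{15};
\]
\item $\omega_f(x)$ is neither finite nor an adding machine if and only if $\rdet(x,\eps)=0$ for every sufficiently small $\eps>0$.
\end{enumerate}
\end{theorem}

For zero entropy maps the three cases are those of \cite[Theorem~2]{Sp}, but the bound $8/15$ is new there too. In general an adding machine need not be organized by periodic intervals; such ``strange'' adding machines occur already for tent maps \cite{BKM}. Indeed, by the Tietze theorem, every topological embedding of an adding machine into $I$ is realized by a continuous map, so the cylinder sets can be interlaced in an arbitrary way. This is the main difficulty in the proof. The geometry of the line is essential, since an adding machine with an invariant metric has determinism one.

The last theorem shows that the gap $(8/15,1)$ is the only restriction on the limes inferior.

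\begin{theorem}\label{T:example}
For every $\theta\in[0,8/15]$ there are a Li-Yorke non-chaotic map $f:I\to I$ of type $2^\infty$ and a point $x\in I$ with
\[
 \liminf_{\eps\to0}\rdetu(x,\eps)=\theta .
\]
If $\theta>0$, one can arrange that this limes inferior equals $\theta$ or $1$ at every point of $I$.
\end{theorem}

The values $\theta\in(1/3,8/15]$ are due to Majerov\'a \cite{Maj}, and $\theta=0$ is due to \v Spitalsky \cite[Theorem~3]{Sp}. We give one argument for all $\theta>0$.

\medskip
Section~\ref{S:preliminaries} collects notation and two tools. In Section~\ref{S:determinism} we reduce the problem to embeddings of adding machines into the line. Theorems~\ref{T:main} and~\ref{T:omega} are proved in Section~\ref{S:proof}, and Theorem~\ref{T:example} in Section~\ref{S:construction}.

\section{Preliminaries}\label{S:preliminaries}

\subsection{Dynamical systems}
Let $f:I\to I$ be continuous. For $x\in I$ we write $x_n=f^n(x)$. The set $\omega_f(x)$ of limit points of $(x_n)$ is compact, and $f$ maps it onto itself. A set $S\subseteq I$ is \emph{scrambled} if
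\[
 \liminf_{n\to\infty}\abs{y_n-z_n}=0<\limsup_{n\to\infty}\abs{y_n-z_n}
\]
for all distinct $y,z\in S$. The map is \emph{Li-Yorke chaotic} if it has an uncountable scrambled set. It is \emph{of type $2^\infty$} if the periods of its periodic points are exactly the powers of two.

\subsection{Adding machines}\label{SS:adding}
An \emph{odometer group} is an inverse limit $G=\varprojlim\ZZZ/p_k\ZZZ$, where $p_k$ divides $p_{k+1}$. It is a compact abelian group, finite if $(p_k)$ is bounded. An integer $n$ also denotes the element $(n\bmod p_k)_k$ of $G$. The open subgroups of $G$ form a base of neighborhoods of $0$, and the quotient of $G$ by any of them is a finite cyclic group. The translation $a\mapsto a+1$ is minimal, and the Haar probability measure $\nu$ is its only invariant probability measure. We write $\nu^2=\nu\times\nu$.

A \emph{parametrization} of a set $W\subseteq I$ is a homeomorphism $\varphi:G\to W$ from an odometer group such that $f(\varphi(a))=\varphi(a+1)$ for all $a\in G$. We call $W$ an \emph{adding machine} if it is infinite and has a parametrization.

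\subsection{Two tools}
The first tool is Kneser's addition theorem \cite{Kn}; see also \cite[Theorem~5.5]{TV}.

\begin{lemma}[Kneser]\label{L:kneser}
Let $A,B$ be nonempty subsets of a finite abelian group, and let $K$ be the subgroup of all $g$ with $A+B+g=A+B$. Then
\[
 \#(A+B)\ge\#(A+K)+\#(B+K)-\#K .
\]
\end{lemma}

The second is a form of the classical fact that an interval graph has no induced $4$-cycle.

\begin{lemma}\label{L:chord}
Let $y_1,y_2,y_3,y_4\in\RRR$ be such that $\abs{y_1-y_2}$, $\abs{y_2-y_3}$, $\abs{y_3-y_4}$ and $\abs{y_4-y_1}$ are at most $\eps$. Then $\abs{y_1-y_3}\le\eps$ or $\abs{y_2-y_4}\le\eps$.
\end{lemma}

\begin{proof}
By cyclic symmetry we may assume that $y_1$ is the smallest. Then $y_2,y_4\in[y_1,y_1+\eps]$.
\end{proof}

\section{Correlation sum and recurrence determinism}\label{S:determinism}

\subsection{Definitions}\label{SS:definitions}
Put $\varrho_1(y,z)=\abs{y-z}$ and $\varrho_\infty(y,z)=\sup_{k\ge0}\abs{f^k(y)-f^k(z)}$. For $m\in\{1,\infty\}$ the \emph{correlation sum} is
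\[
 C_m(x,n,\eps)=\frac1{n^2}\,\#\{(i,j):\ 0\le i,j<n,\ \varrho_m(x_i,x_j)\le\eps\}.
\]
As in \cite{Sp}, the \emph{lower} and \emph{upper recurrence determinism} are
\[
 \rdetl(x,\eps)=\liminf_{n\to\infty}\frac{C_\infty(x,n,\eps)}{C_1(x,n,\eps)},\qquad
 \rdetu(x,\eps)=\limsup_{n\to\infty}\frac{C_\infty(x,n,\eps)}{C_1(x,n,\eps)}.
\]
When they agree, their common value is $\rdet(x,\eps)$. Splitting $I$ into $\lceil1/\eps\rceil$ intervals of length at most $\eps$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{EQ:C1}
 C_1(x,n,\eps)\ge 1/\lceil1/\eps\rceil .
\end{equation}

\subsection{A dichotomy for $\omega$-limit sets}
Fix $f$ and $x$. Put $W=\omega_f(x)$, and consider the family $\mathcal F=\{f^h|_W:\ h\ge0\}$ with the uniform metric. The next two lemmas rest on standard arguments. Compare the dichotomy between sensitivity and equicontinuity for ergodic measures in \cite{HLY}, and the description of adding machines by cyclic partitions in \cite{BK}.

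For $h\in\ZZZ$ put $d(h)=\max_{y\in W}\abs{f^{\abs h}(y)-y}$. Since $f(W)=W$, the distance between $f^i|_W$ and $f^j|_W$ is $d(i-j)$. Hence $d$ is even and subadditive. Every point of $W$ is a limit point of $(x_n)$, so
\begin{equation}\label{EQ:d}
 d(i-j)\le\varrho_\infty(x_i,x_j)\qquad\text{for all }i,j\ge0 .
\end{equation}

\begin{lemma}\label{L:zero}
If $\mathcal F$ is not totally bounded, then there is $\eps_\circ>0$, depending only on $f|_W$, such that $\lim_n C_\infty(x,n,\eps)=0$ and $\rdet(x,\eps)=0$ for every $\eps\le\eps_\circ$.
\end{lemma}

\begin{proof}
There are $\eps_\circ>0$ and integers $0\le n_1<n_2<\cdots$ with $d(n_k-n_l)>2\eps_\circ$ for $k\ne l$. Put $R=\{h\in\ZZZ:\ d(h)\le\eps_\circ\}$. The sets $n_k+R$ are pairwise disjoint, so $N\cdot\#(R\cap(-n,n))\le 2n+n_N$ for all $N$ and $n$. Therefore, by \eqref{EQ:d},
\[
 C_\infty(x,n,\eps)\le\frac1n\,\#(R\cap(-n,n))\to0\qquad\text{for }\eps\le\eps_\circ .
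\]
Now use \eqref{EQ:C1}.
\end{proof}

\begin{lemma}\label{L:odometer}
The family $\mathcal F$ is totally bounded if and only if $W$ is finite or an adding machine. In this case $W$ has a parametrization $\varphi$ with $\abs{x_n-\varphi(n)}\to0$.
\end{lemma}

\begin{proof}
If $W$ is finite, so is $\mathcal F$. If $W$ has a parametrization $\varphi:G\to W$, then $\mathcal F$ lies in the image of the compact group $G$ under the continuous map $h\mapsto\varphi(\varphi^{-1}(\cdot)+h)$.

Conversely, let $\mathcal F$ be totally bounded. Then $\mathcal F$ is equicontinuous and $\inf_{h\ge1}d(h)=0$. If $y,z\in W$ and $f(y)=f(z)$, then $\abs{y-z}\le2d(h)$ for every $h\ge1$. So $f|_W$ is a homeomorphism of $W$.

Suppose that $W$ has a non-degenerate component $J$. Take $h\ge1$ with $d(h)$ smaller than half the length of $J$. Then $f^h$ maps $J$ homeomorphically onto itself and fixes both endpoints, so it is increasing on $J$. Some $x_i$ lies in $J$. The sequence $(x_{i+kh})_k$ is monotone, hence convergent, and so $W$ is finite. This contradiction shows that $W$ is totally disconnected.

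Choose finite clopen partitions $\mathcal P_k$ of $W$, each refining the previous one, with meshes tending to zero. Call $y,z\in W$ equivalent if $f^i(y)$ and $f^i(z)$ lie in the same element of $\mathcal P_k$ for every $i\ge0$. By equicontinuity the classes are open, so they form a finite clopen partition $\mathcal Q_k$. The map $f$ sends each class into a class. Being surjective, it permutes the classes.

Take $w_n\in W$ with $\abs{x_n-w_n}\to0$. Then $\abs{f(w_n)-w_{n+1}}\to0$, so $f(w_n)$ and $w_{n+1}$ lie in the same element of $\mathcal Q_k$ for large $n$. The sequence $(w_n)$ visits every element of $\mathcal Q_k$ infinitely often, so the permutation is a single cycle, of length $p_k$ say. Label the elements $Q_{k,r}$, $r\in\ZZZ/p_k\ZZZ$, in such a way that $f(Q_{k,r})=Q_{k,r+1}$ and $w_n\in Q_{k,n}$ for large $n$. Since $\mathcal Q_{k+1}$ refines $\mathcal Q_k$, we get $Q_{k+1,n}\subseteq Q_{k,n}$ for large $n$. In particular $p_k$ divides $p_{k+1}$.

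For $a=(a_k)\in\varprojlim\ZZZ/p_k\ZZZ$ let $\varphi(a)$ be the unique point of $\bigcap_kQ_{k,a_k}$. Then $\varphi$ is a parametrization of $W$, and $\abs{w_n-\varphi(n)}\to0$.
\end{proof}

\subsection{Determinism of adding machines}\label{SS:formula}
Let $G$ be an infinite odometer group and let $\varphi:G\to\RRR$ be continuous and injective. Put
\[
 D(h)=\max_{a\in G}\abs{\varphi(a+h)-\varphi(a)},\qquad B(\eps)=\{h\in G:\ D(h)<\eps\}.
\]
The function $D$ is continuous, even and subadditive, and it vanishes only at $0$. So $B(\eps)$ is a symmetric open neighborhood of $0$. Define
\begin{gather*}
 b(\eps)=\nu(B(\eps)),\qquad \bar b(\eps)=\nu\{h:\ D(h)\le\eps\},\\
 c(\eps)=\nu^2\{(a,a'):\ \abs{\varphi(a)-\varphi(a')}\le\eps\},\qquad
 \Lambda(\varphi)=\liminf_{\eps\to0}\frac{b(\eps)}{c(\eps)} .
\end{gather*}
Clearly $0<b\le\bar b\le c$ on $(0,\infty)$. Since $\nu$ has no atoms and $\varphi$ is injective, $c$ is continuous. From $\bar b(\eps')\le b(\eps)$ for $\eps'<\eps$ it then follows that
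\begin{equation}\label{EQ:bbar}
 \Lambda(\varphi)=\liminf_{\eps\to0}\frac{\bar b(\eps)}{c(\eps)} .
\end{equation}

\begin{lemma}\label{L:formula}
Let $\omega_f(x)$ be an adding machine with a parametrization $\varphi$. Then, for every $\eps>0$,
\[
 0<\frac{b(\eps)}{c(\eps)}\le\rdetl(x,\eps)\le\rdetu(x,\eps)\le\frac{\bar b(\eps)}{c(\eps)} .
\]
Consequently $\liminf_{\eps\to0}\rdetu(x,\eps)=\Lambda(\varphi)$.
\end{lemma}

\begin{proof}
By minimality, $\varrho_\infty(\varphi(a),\varphi(a'))=D(a-a')$. Also, $\varphi_*\nu$ is the only invariant probability measure on $\omega_f(x)$. Hence $b$, $\bar b$ and $c$ do not depend on the parametrization, and by Lemma~\ref{L:odometer} we may assume that $\abs{x_n-\varphi(n)}\to0$.

Fix $\eta\in(0,\eps)$. For all large $i$ and $j$, the numbers $\varrho_\infty(x_i,x_j)$ and $\abs{x_i-x_j}$ differ by at most $\eta$ from $D(i-j)$ and $\abs{\varphi(i)-\varphi(j)}$, respectively. The measures $n^{-2}\sum_{0\le i,j<n}\delta_{(i,j)}$ on $G\times G$ converge weakly to $\nu^2$. The portmanteau theorem gives
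\[
 b(\eps-\eta)\le\liminf_n C_\infty(x,n,\eps)\le\limsup_n C_\infty(x,n,\eps)\le\bar b(\eps+\eta).
\]
It likewise puts all limit points of $C_1(x,n,\eps)$ in $[c(\eps-\eta),c(\eps+\eta)]$. Let $\eta\to0$, using that $b$ is left-continuous, $\bar b$ is right-continuous and $c$ is continuous. The last assertion follows from \eqref{EQ:bbar}.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:omega}}\label{S:proof}

The core of the paper is the following bound.

\begin{proposition}\label{P:bound}
For every infinite odometer group $G$ and every continuous injective map $\varphi:G\to\RRR$ we have $\Lambda(\varphi)\le8/15$.
\end{proposition}

We argue by contradiction. Throughout Sections~\ref{SS:thresholds}--\ref{SS:overlaps} we assume that there are $\kappa<15/8$ and $\eps^*>0$ with
\begin{equation}\label{EQ:hyp}
 c(\eps)\le\kappa\, b(\eps)\qquad\text{for every }\eps\in(0,\eps^*].
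\end{equation}
In Section~\ref{SS:thresholds} we find a chain of subgroups, eventually of index two in one another, and a threshold for each of them. In Section~\ref{SS:kneser} we show that at these thresholds $B(\eps)$ fills most of the subgroup it generates. Section~\ref{SS:overlaps} deals with interlacing. An overlap of two cosets can decrease $c$ at one threshold, but it increases $c$ at least as much two thresholds later.

\subsection{Critical thresholds}\label{SS:thresholds}
Let $H(\eps)$ be the subgroup generated by $B(\eps)$. It is open, it increases with $\eps$, and it equals $G$ for large $\eps$. For a proper open subgroup $K$, the number $\min_{h\notin K}D(h)$ is positive, and
\begin{equation}\label{EQ:HK}
 H(\eps)\subseteq K\quad\text{if and only if}\quad\eps\le\min_{h\notin K}D(h).
\end{equation}
So $\bigcap_\eps H(\eps)=\{0\}$. An open subgroup lies in only finitely many subgroups. Hence the distinct groups $H(\eps)$ form an infinite sequence
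\[
 G=H_0\supsetneq H_1\supsetneq H_2\supsetneq\cdots,
\]
which is a base of neighborhoods of $0$. Put
\[
 \eps_t=\min_{h\notin H_{t+1}}D(h),\qquad B_t=B(\eps_t),\qquad \bar B_t=\{h:\ D(h)\le\eps_t\}.
\]
By \eqref{EQ:HK}, $H(\eps)=H_{t+1}$ exactly when $\eps_{t+1}<\eps\le\eps_t$. Thus $(\eps_t)$ decreases strictly to zero, and $B_t\subseteq H_{t+1}$.

The set $\bar B_t$ generates $H_t$. Indeed, it generates an open subgroup $K$, and by compactness $\bar B_t\subseteq B(\eps)\subseteq K$ for every $\eps$ slightly larger than $\eps_t$. For such $\eps$ we get $K=H(\eps)=H_t$.

For a Borel set $E\subseteq G$ put
\[
 c_t(E)=\nu^2\{(a,a'):\ a'-a\in E,\ \abs{\varphi(a)-\varphi(a')}\le\eps_t\}.
\]
Fix $t_0$ with $\eps_{t_0}\le\eps^*$.

\begin{lemma}\label{L:index}
For every $t\ge t_0$, the index of $H_{t+1}$ in $H_t$ is two.
\end{lemma}

\begin{proof}
Clearly $c_t(H_{t+1})\ge b(\eps_t)$. Take $g\in\bar B_t$. The set $P=\{(a,a'):\ a'-a\in B_t\}$ is symmetric and has measure $b(\eps_t)$. For $(a,a')\in P$, Lemma~\ref{L:chord} applied to $\varphi(a)$, $\varphi(a')$, $\varphi(a'+g)$, $\varphi(a+g)$ gives
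\[
 \abs{\varphi(a)-\varphi(a'+g)}\le\eps_t\quad\text{or}\quad\abs{\varphi(a')-\varphi(a+g)}\le\eps_t .
\]
By symmetry, the first inequality holds on at least half of $P$. Hence $c_t(g+H_{t+1})\ge b(\eps_t)/2$.

If $\bar B_t$ met two cosets of $H_{t+1}$ other than $H_{t+1}$ itself, we would get $c(\eps_t)\ge2b(\eps_t)$, contrary to \eqref{EQ:hyp}. So it meets exactly one. That coset generates $H_t/H_{t+1}$, and it is its own inverse because $\bar B_t$ is symmetric.
\end{proof}

For $t\ge t_0$ choose $h_t\in H_t\setminus H_{t+1}$ with $D(h_t)=\eps_t$. For $s>t$, the group $H_t/H_s$ is cyclic of order $2^{s-t}$. Its subgroups are the groups $H_r/H_s$ with $t\le r\le s$, and so $h_t$ generates it.

We call the cosets of $H_t$ \emph{$t$-cells}. Every $t$-cell $Z$ is the union of two $(t+1)$-cells $Z'$ and $Z''$, its \emph{halves}. They are interchanged by the translation by $h_t$. For a cell $Z$, let $J_Z$ be the convex hull of $\varphi(Z)$. Let $U_Z$ be the random variable $\varphi(a)$, where $a$ is uniformly distributed in $Z$; its distribution has no atoms. Different random variables in one formula are always independent, and $\tilde U$ denotes an independent copy of $U$.

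From now on $t>t_0$. Put
\[
 \beta_t=\nu(B_t)/\nu(H_{t+1}),\qquad\gamma_t=1-\beta_t,
\]
and define
\begin{itemize}
\item $S_t$ as the average of $\PPP(\abs{U_Z-\tilde U_Z}\le\eps_t)$ over all $(t+1)$-cells $Z$;
\item $T_t$ as the average of $\PPP(\abs{U_{Z'}-U_{Z''}}\le\eps_t)$ over all $t$-cells $Z$;
\item $O_t$ as the average of $\PPP(\abs{U_{Z'}-U_{Z''}}\le\eps_t)$ over all $(t-1)$-cells $Z$.
\end{itemize}
The numbers $c_t(H_{t+1})$, $c_t(H_t\setminus H_{t+1})$ and $c_t(H_{t-1}\setminus H_t)$ are equal to $\nu(H_{t+1})$ times $S_t$, $T_t$ and $2O_t$, respectively. Their sum is at most $c(\eps_t)$. So \eqref{EQ:hyp} gives
\begin{equation}\label{EQ:STO}
 S_t+T_t+2O_t\le\kappa\beta_t .
\end{equation}

\subsection{The sets $B_t$ are large}\label{SS:kneser}

\begin{lemma}\label{L:growth}
Let $Z$ be a $(t+1)$-cell and let $A\subseteq Z$ be nonempty and open. Then
\[
 \frac{\nu(A+B_t)}{\nu(Z)}\ge\min\Big\{1,\ \frac{\nu(A)}{\nu(Z)}+\frac56\beta_t\Big\}.
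\]
\end{lemma}

\begin{proof}
After a translation we may assume that $Z=H_{t+1}$. Since $\eps_s<\eps_t$ for $s>t$, the open set $B_t$ contains
\[
 E=\{0,\ \pm h_{t+1},\ \pm h_{t+2},\ h_{t+3}\}.
\]
Identify $H_{t+1}/H_{t+4}$ with $\ZZZ/8\ZZZ$. Then $h_{t+1}$ is odd, $\{\pm h_{t+2}\}=\{2,6\}$ and $h_{t+3}=4$. So $E$ meets six cosets of $H_{t+4}$, and it meets all four cosets of $H_{t+3}$ in $Z$.

Take clopen sets $A'$, $B'$ with $\emptyset\ne A'\subseteq A$ and $E\subseteq B'\subseteq B_t$. Both are unions of cosets of some $H_s$. By Lemma~\ref{L:kneser} in $H_{t+1}/H_s$, there is $r\ge t+1$ such that $A'+B'+H_r=A'+B'$ and
\[
 \nu(A'+B')\ge\nu(A')+\nu(B'+H_r)-\nu(H_r).
\]
If $r\le t+3$, then $B'+H_r=Z$, and so $A'+B'=Z$. If $r\ge t+4$, then $\nu(B'+H_r)\ge6\nu(H_r)$, and so $\nu(A'+B')\ge\nu(A')+\frac56\nu(B')$. Finally, let $A'$ and $B'$ exhaust $A$ and $B_t$.
\end{proof}

\begin{lemma}\label{L:beta}
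We have $\beta_t>3/5$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_t$ and $\sigma=\frac56\beta_t$. Let $Z$ be a $t$-cell. Let $u,v:(0,1)\to\RRR$ be the quantile functions of $U_{Z'}$ and $U_{Z''}$; thus $u(\alpha)=\min\{y:\ \PPP(U_{Z'}\le y)\ge\alpha\}$.

The set $A=\{a\in Z':\ \varphi(a)<u(\alpha)\}$ is open and has relative measure $\alpha$ in $Z'$. On $A+B_t\subseteq Z'$ we have $\varphi<u(\alpha)+\eps$. By Lemma~\ref{L:growth}, $\PPP(U_{Z'}\le u(\alpha)+\eps)\ge\min\{1,\alpha+\sigma\}$. The same applies to $v$. Hence
\[
 \abs{u(\alpha)-u(\alpha')}\le\eps\quad\text{and}\quad\abs{v(\alpha)-v(\alpha')}\le\eps
\]
on the set $M=\{(\alpha,\alpha')\in(0,1)^2:\ \abs{\alpha-\alpha'}\le\sigma\}$. This set has area $\sigma(2-\sigma)$, so $S_t\ge\sigma(2-\sigma)$.

The translation by $h_t$ maps $Z'$ onto $Z''$, preserves $\nu$, and changes $\varphi$ by at most $\eps$. Therefore $\abs{u-v}\le\eps$. For $(\alpha,\alpha')\in M$, Lemma~\ref{L:chord} now gives $\abs{u(\alpha)-v(\alpha')}\le\eps$ or $\abs{u(\alpha')-v(\alpha)}\le\eps$. Since $M$ is symmetric, $T_t\ge\frac12\sigma(2-\sigma)$.

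By \eqref{EQ:STO},
\[
 \tfrac{15}{8}\beta_t>\tfrac32\sigma(2-\sigma)=\tfrac54\beta_t(2-\sigma).
\]
So $\sigma>1/2$, that is, $\beta_t>3/5$.
\end{proof}

\begin{lemma}\label{L:ends}
Let $Z$ be a $(t+1)$-cell and $J_Z=[y,z]$. Then
\[
 \PPP(U_Z>y+\eps_t)\le\gamma_t,\qquad\PPP(U_Z<z-\eps_t)\le\gamma_t,\qquad z-y<2\eps_t .
\]
Consequently $S_t\ge1-2\gamma_t^2$.
\end{lemma}

\begin{proof}
Take $a,a'\in Z$ with $\varphi(a)=y$ and $\varphi(a')=z$. The sets $a+B_t$ and $a'+B_t$ have relative measure $\beta_t$ in $Z$. On the first $\varphi<y+\eps_t$, and on the second $\varphi>z-\eps_t$. They intersect because $\beta_t>1/2$. This proves the three inequalities.

If $\tilde U_Z-U_Z>\eps_t$, then $\tilde U_Z>y+\eps_t$ and $U_Z<z-\eps_t$. So this event has probability at most $\gamma_t^2$, and the same holds for the symmetric one.
\end{proof}

\subsection{Overlaps}\label{SS:overlaps}
The \emph{overlap} of a cell $Z$ is
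\[
 \delta(Z)=\min\{\PPP(U_{Z'}<U_{Z''}),\ \PPP(U_{Z''}<U_{Z'})\}\in[0,\tfrac12].
\]
For $s\ge t_0$, let $\Delta_s$ be the average of $\delta(Z)$ over all $s$-cells. The proof of the next lemma compares the four quarters of a cell. This idea comes from \cite[Section~4.5]{Sp}, where the quarters lie in disjoint intervals.

\begin{lemma}\label{L:T}
We have $T_t\ge\frac78-\gamma_t-\frac34\Delta_{t+1}$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_t$. Let $Z$ be a $t$-cell, with its halves labeled so that $\max J_{Z'}\le\max J_{Z''}$. Put $U=U_{Z'}$ and $V=U_{Z''}$. If $U>V+\eps$, then $V<\max J_{Z''}-\eps$. So, by Lemma~\ref{L:ends},
\begin{equation}\label{EQ:T1}
 \PPP(U>V+\eps)\le\gamma_t .
\end{equation}

Let $U_1,U_2$ be the random variables of the halves of $Z'$, and $V_1,V_2$ those of the halves of $Z''$. Number them so that
\[
 \PPP(U_1>U_2)=\delta(Z')=:\delta',\qquad\PPP(V_1>V_2)=\delta(Z'')=:\delta''.
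\]
The element $h_t$ generates $H_t/H_{t+2}\cong\ZZZ/4\ZZZ$. So each half of $Z'$ is carried onto each half of $Z''$ by one of the translations by $\pm h_t$. It follows that, for all $i,j\in\{1,2\}$ and $y\in\RRR$,
\begin{equation}\label{EQ:domination}
 \PPP(V_j>y)\le\PPP(U_i+\eps>y),\qquad\PPP(U_i+\eps<y)\le\PPP(V_j<y).
\end{equation}
Put $\pi_{ij}=\PPP(V_j>U_i+\eps)$. Condition on $U_i$ and use the first inequality of \eqref{EQ:domination}, or condition on $V_j$ and use the second. This gives
\[
 \pi_{ij}\le\PPP(\tilde U_1>U_i),\qquad\pi_{ij}\le\PPP(\tilde V_2<V_j).
\]
Hence
\[
 \pi_{12}\le\tfrac12,\qquad\pi_{22}\le\delta',\qquad\pi_{11}\le\delta'',\qquad
 \pi_{21}\le\min\{\delta',\delta''\}\le\tfrac12(\delta'+\delta''),
\]
and so
\begin{equation}\label{EQ:T2}
 \PPP(V>U+\eps)=\frac14\sum_{i,j}\pi_{ij}\le\frac18+\frac38(\delta'+\delta'').
\end{equation}
Add \eqref{EQ:T1} and \eqref{EQ:T2}, and average over $Z$.
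\end{proof}

\begin{lemma}\label{L:O}
We have $O_t\ge\frac38\Delta_{t-1}$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_t$. We first show that
\begin{equation}\label{EQ:near}
 \PPP(\abs{U_Z-w}\le\eps)\ge\tfrac3{10}\qquad\text{for every $t$-cell $Z$ and every }w\in J_Z .
\end{equation}
Suppose that $w$ lies in the hull $[y,z]$ of one of the halves of $Z$. Since $z-y<2\eps$, the interval $[w-\eps,w+\eps]$ contains $[y,y+\eps]$ or $[z-\eps,z]$. By Lemmas~\ref{L:ends} and~\ref{L:beta}, the probability in \eqref{EQ:near} is at least $\beta_t/2>3/10$. Otherwise $w$ separates the two hulls, say $\max J_{Z'}<w<\min J_{Z''}$. Then
\[
 \varphi(a)<w<\varphi(a+h_t)\le\varphi(a)+\eps\qquad\text{for every }a\in Z',
\]
and the probability is at least $1/2$. This proves \eqref{EQ:near}.

Now let $Z$ be a $(t-1)$-cell. Put $U=U_{Z'}$, $V=U_{Z''}$ and
\[
 \xi=\max\{\PPP(U\in J_{Z''}),\ \PPP(V\in J_{Z'})\}.
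\]
Applying \eqref{EQ:near} to the $t$-cells $Z'$ and $Z''$, we get $\PPP(\abs{U-V}\le\eps)\ge\frac3{10}\xi$.

We claim that $\delta(Z)\le\xi^2$. If one of $J_{Z'}$, $J_{Z''}$ contains the other, then $\xi=1$. Otherwise we may assume that $\min J_{Z'}<\min J_{Z''}$ and $\max J_{Z'}<\max J_{Z''}$. Then $V<U$ implies both $U\in J_{Z''}$ and $V\in J_{Z'}$, and the claim follows by independence.

Since $\delta(Z)\le1/2$, we have $\xi\ge\sqrt{\delta(Z)}\ge\sqrt2\,\delta(Z)$. As $\frac3{10}\sqrt2>\frac38$, averaging over $Z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:bound}]
If $\Lambda(\varphi)>8/15$, then \eqref{EQ:hyp} holds for some $\kappa<15/8$ and $\eps^*>0$. By Lemma~\ref{L:beta} we have $\gamma_t<2/5$, so $\gamma_t+2\gamma_t^2\le\frac{15}8\gamma_t$. Inserting Lemmas~\ref{L:ends}, \ref{L:T} and~\ref{L:O} into \eqref{EQ:STO}, we obtain
\begin{align*}
 \kappa\beta_t&\ge\tfrac{15}8-\gamma_t-2\gamma_t^2+\tfrac34(\Delta_{t-1}-\Delta_{t+1})\\
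 &\ge\tfrac{15}8\beta_t+\tfrac34(\Delta_{t-1}-\Delta_{t+1}).
\end{align*}
Therefore
\[
 \Delta_{t+1}-\Delta_{t-1}\ge\tfrac43\big(\tfrac{15}8-\kappa\big)\beta_t\ge\tfrac45\big(\tfrac{15}8-\kappa\big)>0
 \qquad\text{for every }t>t_0 .
\]
This is impossible, because $0\le\Delta_t\le1/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:main} and~\ref{T:omega}}

\begin{proof}[Proof of Theorem~\ref{T:omega}]
The three conditions on $\omega_f(x)$ cover all cases, and the three conditions on determinism exclude one another. So only the implications from left to right need a proof.

Let $\omega_f(x)$ be finite, with $p$ points, and let $\eps$ be smaller than the distance between any two of them. By Lemma~\ref{L:odometer}, for all large $i,j$ we have $\varrho_\infty(x_i,x_j)\le\eps$ if $i\equiv j\pmod p$, and $\abs{x_i-x_j}>\eps$ otherwise. Both correlation sums thus tend to $1/p$, which gives (1); this case is also in \cite{Sp}.

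Assertion (2) follows from Lemma~\ref{L:formula} and Proposition~\ref{P:bound}. Assertion (3) follows from Lemmas~\ref{L:odometer} and~\ref{L:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The equivalence in (1) is immediate from Theorem~\ref{T:omega}. The optimality of $8/15$ is the case $\theta=8/15$ of Theorem~\ref{T:example}, which is proved in Section~\ref{S:construction} without using Theorem~\ref{T:main}.

For (2), suppose that two distinct points $y,z$ of a scrambled set are both exceptional. By Lemmas~\ref{L:zero} and~\ref{L:odometer}, their $\omega$-limit sets have parametrizations $\varphi$ and $\varphi'$ with $\abs{y_n-\varphi(n)}\to0$ and $\abs{z_n-\varphi'(n)}\to0$. These sets are minimal. They intersect because $\liminf_n\abs{y_n-z_n}=0$, so they are equal.

Hence $\varphi'(0)=\varphi(h)$ for some $h$, and $\varphi'(n)=\varphi(n+h)$ for all $n\ge0$. If $h\ne0$, then $\abs{\varphi(a+h)-\varphi(a)}$ is bounded away from zero by compactness, which is impossible. So $h=0$ and $\abs{y_n-z_n}\to0$, a contradiction.
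\end{proof}

\begin{remark}[Ergodic measures]
Majerov\'a \cite{Maj} defines the determinism of an ergodic probability measure $\mu$ as the quotient of $\mu\times\mu\{\varrho_\infty\le\eps\}$ and $\mu\times\mu\{\varrho_1\le\eps\}$. Theorem~\ref{T:omega} holds for this quotient too, with the support $W$ of $\mu$ in place of $\omega_f(x)$.

Indeed, if $W$ is finite, the quotient is $1$ for small $\eps$. If $W$ is an adding machine, the quotient is $\bar b(\eps)/c(\eps)$, and \eqref{EQ:bbar} and Proposition~\ref{P:bound} apply. In the remaining case, recall that $\omega_f(x)=W$ for $\mu$-almost every $x$, and take $\eps_\circ$ from Lemma~\ref{L:zero}. Suppose that $\mu\times\mu\{\varrho_\infty\le\eps_\circ/2\}>0$. By Fubini's theorem there is a set $E$ with $\mu(E)>0$ whose $\varrho_\infty$-diameter is at most $\eps_\circ$. The ergodic theorem then gives $\liminf_nC_\infty(x,n,\eps_\circ)\ge\mu(E)^2$ almost everywhere, contrary to Lemma~\ref{L:zero}.
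\end{remark}

\section{Proof of Theorem~\ref{T:example}}\label{S:construction}

In this section $G=\ZZZ_2$ is the group of $2$-adic integers $a=\sum_{n\ge0}a_n2^n$, where $a_n\in\{0,1\}$. We order its elements lexicographically by the sequences $a_0a_1a_2\dots$.

Fix $k\ge1$ and put $q=2^k$ and $r=5^{-k}$. In the lexicographic order of $\{0,1,\dots,q-1\}\subseteq\ZZZ_2$, the first element is $0$ and the last is $q-1$. Let $Y_k$ be the set of all $y=(y_0,\dots,y_{q-1})\in\RRR^q$ such that
\[
 y_0=0,\qquad y_{q-1}=1-r,\qquad y_{j'}-y_j\ge3r\ \text{ whenever $j$ precedes $j'$}.
\]
This set is compact and convex. For $y\in Y_k$ define $\varphi_y:\ZZZ_2\to I$ by
\[
 \varphi_y\Big(\sum_{i\ge0}A_iq^i\Big)=\sum_{i\ge0}y_{A_i}r^i\qquad(0\le A_i<q).
\]
Then
\begin{equation}\label{EQ:selfsimilar}
 \varphi_y(j+qa)=y_j+r\varphi_y(a)\qquad(0\le j<q,\ a\in\ZZZ_2),
\end{equation}
and the images of distinct cosets of $q\ZZZ_2$ are at distance at least $2r$. The map $\varphi_y$ is continuous and strictly increasing, with $\varphi_y(0)=0$ and $\varphi_y(-1)=1$.

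\begin{lemma}\label{L:realize}
For every $y\in Y_k$ there is a Li-Yorke non-chaotic map $f$ of type $2^\infty$ that has exactly one infinite $\omega$-limit set, and $\varphi_y$ is a parametrization of this set.
\end{lemma}

\begin{proof}
We conjugate Delahaye's map $\tilde f$, as in \cite[Section~5]{Sp}. It is Li-Yorke non-chaotic and of type $2^\infty$. Its only infinite $\omega$-limit set is the ternary Cantor set, which is parametrized by $\chi(a)=2\sum_na_n3^{-n-1}$; see \cite{De}, \cite[Example~5.56]{Ru} and \cite{Maj}. Extend $\varphi_y\circ\chi^{-1}$ affinely over the gaps of the Cantor set to an increasing homeomorphism $g$ of $I$. Then put $f=g\circ\tilde f\circ g^{-1}$.
\end{proof}

\begin{lemma}\label{L:continuous}
For $\varphi=\varphi_y$ and $0<\eps\le1$ we have $b(r\eps)=b(\eps)/q$ and $c(r\eps)=c(\eps)/q$. Consequently
\[
 \Lambda(\varphi_y)=\inf_{0<\eps\le1}\frac{b(\eps)}{c(\eps)}=\inf_{r<\eps\le1}\frac{b(\eps)}{c(\eps)} .
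\]
The function $y\mapsto\Lambda(\varphi_y)$ is continuous on $Y_k$.
\end{lemma}

\begin{proof}
By \eqref{EQ:selfsimilar}, $D(qh)=rD(h)$ for every $h$. Points from distinct cosets of $q\ZZZ_2$ have images more than $r$ apart, so $D>r$ outside $q\ZZZ_2$. Together with \eqref{EQ:selfsimilar}, this gives both scaling relations, and hence the formula for $\Lambda$.

The map $\varphi_y$ depends continuously on $y$ in the uniform norm. If $\|\varphi_y-\varphi_z\|_\infty\le\eta/2$, then, in the obvious notation,
\begin{equation}\label{EQ:perturb}
 b_z(\eps-\eta)\le b_y(\eps),\qquad c_y(\eps-\eta)\le c_z(\eps)\le c_y(\eps+\eta).
\end{equation}
Each $c_y$ is continuous, so $(y,\eps)\mapsto c_y(\eps)$ is continuous and positive on the compact set $Y_k\times[r/2,1]$. Hence $c_y(\eps)/c_y(\eps-2\eta)\to1$ as $\eta\to0$, uniformly in $y\in Y_k$ and $\eps\in[r,1]$. For such $\eps$ and small $\eta$, \eqref{EQ:perturb} gives
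\[
 \Lambda(\varphi_z)\le\frac{b_z(\eps-\eta)}{c_z(\eps-\eta)}\le\frac{b_y(\eps)}{c_y(\eps-2\eta)}=(1+o(1))\frac{b_y(\eps)}{c_y(\eps)} .
\]
Take the infimum over $\eps$, and then interchange $y$ and $z$.
\end{proof}

Put $\psi(a)=4\sum_na_n5^{-n-1}$. For every $k$ we have $\psi=\varphi_y$ with $y=(\psi(0),\dots,\psi(q-1))\in Y_k$. This embedding belongs to the family studied in \cite{Maj}, where the value $8/15$ first appeared. We include a short computation.

\begin{lemma}\label{L:psi}
We have $\Lambda(\psi)=8/15$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:bound} and Lemma~\ref{L:continuous} with $k=1$, it suffices to show that $b\ge\frac8{15}c$ on $(1/5,1]$. On this interval $b\ge1/2$, because $D\le1/5$ on $2\ZZZ_2$. In particular $b\ge c/2$ there, and so on all of $(0,1]$ by scaling.

The images of the residue classes $0,2,1,3$ modulo $4$ are translates of $\frac1{25}\psi(\ZZZ_2)$ by $0$, $\frac4{25}$, $\frac{20}{25}$, $\frac{24}{25}$, respectively. Thus only pairs with residues $\{0,3\}$ can be more than $\frac{21}{25}$ apart. Let $\Psi$ be the random variable $\psi(a)$ with $a$ uniform in $\ZZZ_2$. For $0\le s\le\frac1{25}$, with $c(0)=0$, we get
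\[
 c(\tfrac{24}{25}+s)=1-\tfrac18\PPP(\tilde\Psi-\Psi>25s)=\tfrac{15}{16}+\tfrac1{16}c(25s)=\tfrac{15}{16}+\tfrac14c(s).
\]
For $\frac15<\eps\le\frac{24}{25}$ it follows that $b(\eps)\ge\frac12\ge\frac8{15}c(\eps)$.

Adding $3$ maps $4a$ to $3+4a$, which changes $\psi$ by exactly $\frac{24}{25}$. On the other residue classes it changes $\psi$ by at most $\frac{21}{25}$. So $D(3)=\frac{24}{25}$. For $0<s\le\frac1{25}$, the set $B(\frac{24}{25}+s)$ therefore contains $2\ZZZ_2$ and $3+B(s)$. These two sets are disjoint, since $B(s)\subseteq2\ZZZ_2$. Hence
\[
 b(\tfrac{24}{25}+s)\ge\tfrac12+\tfrac12c(s)\ge\tfrac12+\tfrac2{15}c(s)=\tfrac8{15}\,c(\tfrac{24}{25}+s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
The case $\theta=0$ is \cite[Theorem~3]{Sp}. Let $0<\theta\le8/15$, and choose $k\ge2$ with $q/(q-1)^2<\theta$. Note that $3qr<1/2$.

Following the idea of \cite[Section~5]{Sp}, we crowd together all cosets but one. Define $z\in Y_k$ by $z_{q-1}=1-r$ and, for $j\ne q-1$, let $z_j$ be $3r$ times the number of predecessors of $j$ in $\{0,\dots,q-1\}$. Then $\varphi_z$ maps the coset $q-1+q\ZZZ_2$ into $[1-r,1]$, and all other cosets into $[0,(3q-5)r]$. So $D>1/2$ outside $q\ZZZ_2$, which gives $b(1/2)\le1/q$. Also $c(1/2)\ge(1-1/q)^2$. By Lemma~\ref{L:continuous},
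\[
 \Lambda(\varphi_z)\le\frac q{(q-1)^2}<\theta .
\]
The set $Y_k$ is convex, so Lemmas~\ref{L:continuous} and~\ref{L:psi} yield $y\in Y_k$ with $\Lambda(\varphi_y)=\theta$.

Take $f$ from Lemma~\ref{L:realize}. If $\omega_f(x)$ is infinite, as it is for $x=0$, then $\liminf_{\eps\to0}\rdetu(x,\eps)=\theta$ by Lemma~\ref{L:formula}. At all other points this limes inferior is $1$, by Theorem~\ref{T:omega}(1).
\end{proof}

\end{document}
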